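\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PPP}{\mathsf{P}}
\newcommand{\RRR}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\BarS}[1]{\operatorname{Bar}_{\SSS}(#1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\tri}{\mathbin{\triangleleft}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\title{The Baez--Dolan comodule bialgebra\\ from associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

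\begin{document}
\maketitle

\begin{abstract}
Kock showed that for every operad $\PPP$, the incidence bialgebra of the free
operad on $\PPP$ is a comodule bialgebra over the incidence bialgebra of the
Baez--Dolan construction on $\PPP$, at the level of groupoid slices. We give a
short proof. To graft trees is to substitute them into the nodes of a two-level
tree, so the compatibility of grafting with substitution is a case of the
associative law of the Baez--Dolan operad. This reduces the theorem to two lemmas
valid for any operad, each proved by one application of Beck--Chevalley. They give
all four comodule-bialgebra axioms, for both the general and the locally finite
form of the theorem. The category of trees and its active-inert factorisation
system are not needed.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note gives a short proof of Kock's theorem \cite{Kock} that the free operad
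and the Baez--Dolan construction on any operad combine into a comodule bialgebra.
We first say where the theorem comes from and how it was proved, and then explain
the observation that shortens the proof.

\subsection{Background and motivation}

\begin{para}{Grafting and substitution.}
Rooted trees carry two comultiplications, one given by cuts and one by contraction
of subtrees. Chartier, Hairer and Vilmart \cite{CHV} found their interaction in the
theory of B-series, and Calaque, Ebrahimi-Fard and Manchon \cite{CEFM} expressed it
as a comodule bialgebra. Kock \cite{Kock} gave an operadic explanation. For any
operad $\PPP$, the $\PPP$-trees are the operations of two further operads. In the
free operad $\PPP^*$ the inputs of a tree are its leaves, and composition is
grafting. In the Baez--Dolan construction $\PPP^\circ$ \cite{BD}, \cite{KJBM} the
inputs are its nodes, and composition is substitution. The two incidence bialgebras
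always form a comodule bialgebra. This holds objectively, that is, with slices of
groupoids in place of vector spaces.
\end{para}

\begin{para}{Earlier work.}
The proof in \cite{Kock} begins by translating the bar constructions of $\PPP^*$
and $\PPP^\circ$ into the Moerdijk--Weiss category of trees. Simplices become
chains of active maps, and outer face maps are computed by active-inert
factorisation. The axiom for the comultiplication is then a diagram of four
squares, examined in turn. The decisive square is shown to be a pullback by
comparing fibres, using a product decomposition of the groupoid of active maps out
of a tree \cite[Lemma~5.3.8]{GHK}. The counit takes a second diagram, and for the
locally finite form the arguments are run again on subgroupoids.

Objective comodule bialgebras have also been built from hereditary species by
Carlier \cite{Carlier2}, and from directed hereditary species by Cebrian and Forero
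\cite{CF}. Foissy \cite{Foissy} obtains interacting bialgebras from operads in
vector spaces. These constructions start from other data, and we know of no second
proof of Kock's theorem.
\end{para}

\subsection{Present contributions}

\begin{para}{The statements.}
We prove both forms of the theorem \cite[Theorems~3.2.1 and 4.3.6]{Kock}, in their
original generality. Operad means finitary polynomial monad over groupoids, and
$\PPP^\odot$ is $\PPP^\circ$ without its nullary operations.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{Let $\PPP$ be an operad. The incidence bialgebra of $\BarS{\PPP^*}$ is a left
comodule bialgebra over that of $\BarS{\PPP^\circ}$.}

\medskip\noindent\textbf{Theorem~\ref{thm:finite}.}
\emph{Let $\PPP$ be an operad. The incidence bialgebra of $\BarS{\PPP^*}$ is a
locally finite left comodule bialgebra over that of $\BarS{\PPP^\odot}$.}
\end{para}

\begin{para}{The idea: a product is a substitution.}\label{idea}
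The product of two power series is their substitution into $w(x,y)=xy$. So
distributivity is a consequence of associativity of substitution:
\[
(a\cdot b)\circ u \;=\; w(a,b)\circ u \;=\; w(a\circ u,\,b\circ u)
\;=\;(a\circ u)\cdot(b\circ u).
\]
Nothing about $w$ is used here. In the same way, grafting is substitution into the
two-level trees, which are particular operations of $\PPP^\circ$
(Lemma~\ref{lem:graft}). Once this is noticed, trees can be forgotten.
Lemmas~\ref{lem:push} and \ref{lem:pull} are the objective form of the displayed
calculation, for any operad and any family of operations in the role of $w$. The
pullbacks they need come from naturality squares of cartesian transformations, so
no fibres have to be compared. The lemmas also leave free the family of operations
being substituted, which is why they cover $\PPP^\circ$ and $\PPP^\odot$ together.
\end{para}

\begin{para}{Sources.}
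The theorems and the objects in them are Kock's. Defining a product by substitution
into a fixed operation, and deducing distributivity from the operad axioms, is
familiar from the cup product of Gerstenhaber and Voronov \cite{GV}; see \cite{KP}
for the dual cup coproduct. Trading tree combinatorics for naturality squares is
the method of Kock and Weber \cite{KW}, who applied it to the Fa\`a di Bruno
formula. The contribution here is to bring these two ideas to bear on the
comodule-bialgebra axioms.

Besides generalities on groupoids and polynomial functors, we import only what is
needed to make sense of the statements: $\PPP^*$ and $\PPP^\circ$ are operads of
trees, an operad has an incidence bialgebra, and a comodule configuration defines a
comodule. These facts predate \cite{Kock}, and none of them relates the two
comultiplications.
\end{para}

\section{Preliminaries}

Slices, pullbacks, fibres and commutative diagrams of groupoids are meant in the
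homotopy sense. The terminal object of a slice is written $1$, a map to it is
written $!$, and forgetful functors $\Grpd_{/B}\to\Grpd$ are left out of the
notation.

\subsection{Linear functors and polynomial functors}

\begin{para}{Linear functors \cite{HLA}.}
A map $f\colon U\to V$ of groupoids induces functors $f_!$ (composition) and $f^*$
(pullback) between the slices. A span $U\xleftarrow{p}W\xrightarrow{q}V$ defines
the \emph{linear functor} $q_!\,p^*\colon\Grpd_{/U}\to\Grpd_{/V}$. The tensor
product is $\Grpd_{/U}\otimes\Grpd_{/V}=\Grpd_{/U\times V}$, given on linear
functors by the product of spans. A pullback square yields a
\emph{Beck--Chevalley isomorphism}:
\[
\begin{tikzcd}
U' \ar[r,"q'"]\ar[d,"p'"'] & V' \ar[d,"p"]\\
U \ar[r,"q"'] & V
\end{tikzcd}
\qquad\qquad p^*q_!\;\simeq\; q'_!\,{p'}^{*}.
\]
\end{para}

\begin{para}{Polynomial functors \cite[\S\S2--3]{GHK}.}\label{poly}
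All our polynomial functors are finitary. Thus a \emph{polynomial functor}
$F\colon\Grpd_{/B}\to\Grpd_{/J}$ is given by a diagram $B\leftarrow V\to U\to J$
whose middle map has finite discrete fibres. The objects of $U=F1$ are the
\emph{operations}, and the fibre $V_u$ is the set of \emph{inputs} of $u$, coloured
by $B$. An object of $FX$ is an operation with each input \emph{labelled} by an
object of $X$ of the same colour. Polynomial functors preserve pullbacks, and are
closed under composition and finite products.

A natural transformation is \emph{cartesian} if its naturality squares are
pullbacks. Cartesian transformations are closed under composition and under
whiskering with polynomial functors. Between polynomial functors, they are exactly
the transformations given by a map on operations (over $J$) together with natural
colour-preserving bijections on inputs, along which the labels are carried.
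\end{para}

\begin{para}{The monomial of labels.}
Let $\SSS X$ be the free symmetric monoidal groupoid on $X$. Its objects, called
\emph{monomials}, are finite families of objects of $X$, and its product is
concatenation. An object of $\SSS B$ is a finite $B$-coloured set. So by
\ref{poly}, a polynomial functor $F\colon\Grpd_{/B}\to\Grpd$ amounts to a map
$F1\to\SSS B$, and a cartesian transformation amounts to a map over $\SSS B$. The
functor $\SSS\colon\Grpd_{/B}\to\Grpd$ corresponds to the identity of $\SSS B$,
which is terminal. Hence there is a cartesian transformation
\[
\inp_F\colon F\Rightarrow\SSS ,
\]
unique up to unique isomorphism. It returns the monomial of labels. By uniqueness,
\begin{equation}\label{eq:in}
\inp_G\circ f\simeq\inp_F\qquad\text{for every cartesian } f\colon F\Rightarrow G .
\end{equation}
Likewise $\inp_{F\times G}$ is the concatenation of $\inp_F$ and $\inp_G$, and for
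the constant functor $1$ we get the empty monomial.
\end{para}

\subsection{Operads and their incidence bialgebras}

\begin{para}{The two-sided bar construction.}\label{bar}
An \emph{operad} with groupoid of colours $B$ is a monad $\RRR$ on $\Grpd_{/B}$
which is a polynomial functor, and whose multiplication and unit are cartesian. Its
\emph{two-sided bar construction} $N=\BarS{\RRR}$ is the simplicial groupoid with
$N_k=\SSS\RRR^k1$. The bottom face $d_0$ comes from $!\colon\RRR1\to1$, the inner
faces from the multiplication, and the degeneracies from the unit. The top face
$d_k\colon N_k\to N_{k-1}$ is the component at $\RRR^{k-1}1$ of the cartesian
transformation $\inp_{\SSS\RRR}\colon\SSS\RRR\Rightarrow\SSS$.
\end{para}

\begin{para}{The incidence bialgebra.}\label{inc}
The simplicial groupoid $N$ is a Segal groupoid and a symmetric monoidal
decomposition space \cite[Prop.~4.4.1]{Weber}, \cite[Prop.~3.7 and \S6]{KW}.
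Therefore \cite{GKT} the slice $\Grpd_{/N_1}$ is a commutative bialgebra, the
\emph{incidence bialgebra}. Its multiplication and unit are the functors $(-)_!$ of
concatenation $N_1\times N_1\to N_1$ and of the empty monomial $1\to N_1$. Its
comultiplication and counit are given by the spans
\begin{equation}\label{eq:spans}
N_1\xleftarrow{\;d_1\;}N_2\xrightarrow{(d_2,d_0)}N_1\times N_1,
\qquad\qquad
N_1\xleftarrow{\;s_0\;}N_0\longrightarrow 1 .
\end{equation}
\end{para}

\section{The free operad and the Baez--Dolan construction}

Fix an operad $\PPP$, given by $I\leftarrow E\to B\to I$.

\subsection{The two operads}

\begin{para}{Set-up.}
An object $X\to B$ of $\Grpd_{/B}$ defines the polynomial endofunctor $\PPP_X$
given by $I\leftarrow E\times_BX\to X\to I$. This identifies $\Grpd_{/B}$ with the
category of polynomial endofunctors of $\Grpd_{/I}$ cartesian over $\PPP$. Since
$\PPP$ is a monad, composition of endofunctors gives a monoidal structure $\tri$ on
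$\Grpd_{/B}$, with unit $I$. An object of $X\tri X'$ consists of an object $x\in X$
and, for each input of $x$, an object of $X'$ with matching output colour. The
monoids for $\tri$ are the $I$-coloured operads over $\PPP$.
\end{para}

\begin{para}{The Baez--Dolan construction \cite{BD}, \cite{KJBM}.}\label{BD}
By definition $\TTT=\PPP^\circ$ is the free-monoid monad of $(\Grpd_{/B},\tri,I)$.
We write $\mu$ and $\eta$ for its multiplication and unit, and
\[
m_X\colon\TTT X\tri\TTT X\to\TTT X,\qquad e_X\colon I\to\TTT X
\]
for the structure maps of the free monoid on $X$, which are natural in $X$. The map
$\mu_X\colon\TTT\TTT X\to\TTT X$ is a monoid homomorphism, since it is a component
of the counit of the adjunction. The monoid $(\TTT1,m_1,e_1)$ is the \emph{free
operad} $\PPP^*$.
\end{para}

\begin{para}{Trees.}\label{trees}
Trees are finite and rooted, with open edges as leaves and root. The \emph{trivial}
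tree has one edge and no node. A \emph{$\PPP$-tree} has its edges decorated in $I$
and its nodes in $B$, with the incoming edges of each node identified with the
inputs of its operation, and with matching colours. They form a groupoid
$\tr(\PPP)$. The definition applies to any polynomial endofunctor, and the
operations of the free monad on that endofunctor are its trees \cite[\S5.2]{GHK}.

Thus $\TTT X=\tr(\PPP_X)$ is the groupoid of $\PPP$-trees with nodes labelled in
$X$. The map $\eta_X$ forms one-node trees, $e_X$ forms trivial trees, $m_X$
grafts, and $\mu_X$ glues a tree of trees into a single tree. In particular $\TTT$
is an operad with colours $B$, whose operations are the $\PPP$-trees and whose
inputs are the nodes \cite{KJBM}.
\end{para}

\subsection{Grafting as substitution}

Put $Y=\BarS{\PPP^*}$. By \ref{bar} and \ref{BD},
\[
Y_0=\SSS I,\qquad Y_1=\SSS\TTT1,\qquad Y_2=\SSS(\TTT1\tri\TTT1).
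\]
In the spans \eqref{eq:spans} for $Y$ we have $s_0=\SSS e_1$ and $d_1=\SSS m_1$,
while $d_2$ returns the upper trees and $d_0$ the lower trees. The next lemma is
all that the comodule-bialgebra axioms will require from the theory of trees.

\begin{lemma}\label{lem:graft}
For $n=0$ and $n=2$ there are a polynomial functor $L\colon\Grpd_{/B}\to\Grpd$ and
cartesian transformations $g\colon L\Rightarrow\SSS\TTT$ and
$f\colon L\Rightarrow\SSS^{\times n}$ such that
\[
\SSS\TTT1\xleftarrow{\;\SSS\mu_1\circ\, g_{\TTT1}\;}L\TTT1
\xrightarrow{\;f_{\TTT1}\;}(\SSS\TTT1)^n
\]
is the counit span of $Y$ when $n=0$, and its comultiplication span when $n=2$.
\end{lemma}

\begin{proof}
Let $n=2$. An object of $X\tri X$ is an object of $B\tri B$, that is, a two-level
$\PPP$-tree, with each node labelled in $X$. So $X\mapsto X\tri X$ is polynomial,
with the nodes as inputs. The transformation
\[
\lambda_X:=m_X\circ(\eta_X\tri\eta_X)\colon X\tri X\longrightarrow\TTT X
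\]
regards a labelled two-level tree as a labelled tree. It is bijective on nodes and
keeps the labels, so it is cartesian by \ref{poly}. Since $\mu_1$ is a monoid
homomorphism,
\[
\mu_1\circ\lambda_{\TTT1}
\;\simeq\; m_1\circ(\mu_1\tri\mu_1)\circ(\eta_{\TTT1}\tri\eta_{\TTT1})
\;\simeq\; m_1 .
\]
Take $LX=\SSS(X\tri X)$ and $g=\SSS\lambda$, so that the left leg is
$\SSS m_1=d_1$. Let $f_X$ return the monomial of upper labels and the monomial of
lower labels. Each label is returned exactly once, so $f$ is cartesian by
\ref{poly}, and $f_{\TTT1}=(d_2,d_0)$.

For $n=0$ take the constant functor $LX=\SSS I$, with $g=\SSS e$ and with $f$ the
map to $1$. Both send operations without inputs to operations without inputs, so
both are cartesian. The left leg is $s_0$ because $\mu_1\circ e_{\TTT1}\simeq e_1$.
\end{proof}

\section{Incidence comodule bialgebras}

\subsection{Comodule bialgebras}

\begin{para}{Definition.}\label{def}
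Let $H$ be a commutative bialgebra, and consider slices $C$ equipped with a linear
functor $\gamma_C\colon C\to H\otimes C$. Call a linear functor
$\phi\colon C\to D$ \emph{equivariant} if there is a natural isomorphism
\[
\gamma_D\circ\phi\;\simeq\;(\id\otimes\phi)\circ\gamma_C .
\]
Composites of equivariant functors are equivariant. We equip $C\otimes D$ with
$\gamma_C\otimes\gamma_D$ followed by multiplication of the two factors $H$, and we
equip the neutral object $\Grpd$ with the unit of $H$. So far only the algebra
structure of $H$ has been used.

A \emph{left comodule bialgebra} over $H$ is a bialgebra $C$ with a left
$H$-comodule structure for which the multiplication, unit, comultiplication and
counit of $C$ are equivariant. As in \cite[\S\S3.1--3.2]{Kock}, these four axioms
ask for natural isomorphisms of linear functors.
\end{para}

\subsection{Main theorem, general form}

\begin{theorem}[Kock]\label{thm:main}
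Let $\PPP$ be an operad. The incidence bialgebra of $\BarS{\PPP^*}$ is a left
comodule bialgebra over that of $\BarS{\PPP^\circ}$. Both have underlying slice
$\Grpd_{/\SSS(\tr(\PPP))}$, and the coaction is the comultiplication of the latter.
\end{theorem}

\begin{para}{Set-up.}\label{setup}
In this paragraph and in Lemmas~\ref{lem:push} and \ref{lem:pull},
$(\TTT,\mu,\eta)$ can be any operad with colours $B$. Fix a map
$j\colon X\to\TTT1$ over $B$, thought of as the family of operations that may be
substituted. There are two maps $\TTT X\to\TTT1$, one substituting the labels and
one forgetting them:
\[
\sigma:=\mu_1\circ\TTT j,\qquad\qquad\tau:=\TTT(!).
\]
For a polynomial functor $F\colon\Grpd_{/B}\to\Grpd$, put $[F]:=\Grpd_{/F\TTT1}$.
Equip it with the linear functor $\gamma_F\colon[F]\to\Grpd_{/\SSS X}\otimes[F]$
given by the span
\[
F\TTT1\xleftarrow{\;F\sigma\;}F\TTT X\xrightarrow{\;r_F\;}\SSS X\times F\TTT1,
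\qquad r_F:=(\inp_{F\TTT},\,F\tau).
\]
The slice $\Grpd_{/\SSS X}$ is an algebra under concatenation. Since $\inp$ takes
products to concatenations, $\gamma_{F\times G}$ is the structure that \ref{def}
puts on $[F]\otimes[G]$, and $\gamma_1$ is the one it puts on $\Grpd$. Therefore
\begin{equation}\label{eq:tensor}
[\SSS^{\times n}]=[\SSS]^{\otimes n}\qquad(n\ge0),
\end{equation}
including the functors $\gamma$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\TTT=\PPP^\circ$, $X=\TTT1$ and $j=\id$. By \ref{bar}, the span defining
$\gamma_\SSS$ is the comultiplication span of $\BarS{\TTT}$, so $\gamma_\SSS$ is a
comodule structure. The four axioms are Proposition~\ref{prop:four} below.
\end{proof}

\begin{lemma}\label{lem:push}
If $f\colon F\Rightarrow G$ is cartesian, then $(f_{\TTT1})_!\colon[F]\to[G]$ is
equivariant.
\end{lemma}

\begin{proof}
Consider the diagram
\[
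\begin{tikzcd}[column sep=large]
F\TTT1\ar[d,"f_{\TTT1}"'] &
F\TTT X\ar[l,"F\sigma"']\ar[r,"r_F"]\ar[d,"f_{\TTT X}"] &
\SSS X\times F\TTT1\ar[d,"\id\times f_{\TTT1}"]\\
G\TTT1 & G\TTT X\ar[l,"G\sigma"]\ar[r,"r_G"'] & \SSS X\times G\TTT1 .
\end{tikzcd}
\]
The left square is the naturality square of $f$ at $\sigma$, hence a pullback. The
right square commutes, by \eqref{eq:in} for $f\TTT$ in the first component and by
naturality at $\tau$ in the second. So by Beck--Chevalley,
\[
(r_G)_!\,(G\sigma)^*\,(f_{\TTT1})_!
\;\simeq\;(r_G)_!\,(f_{\TTT X})_!\,(F\sigma)^*
\;\simeq\;(\id\times f_{\TTT1})_!\,(r_F)_!\,(F\sigma)^* .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pull}
Let $g\colon F\Rightarrow G\TTT$ be cartesian, and put
$h:=G\mu\circ g\TTT\colon F\TTT\Rightarrow G\TTT$. Then $h_1^*\colon[G]\to[F]$ is
equivariant.
\end{lemma}

\begin{proof}
Naturality and associativity of $\mu$ give
\[
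\sigma\circ\mu_X\;\simeq\;\mu_1\circ\mu_{\TTT1}\circ\TTT\TTT j
\;\simeq\;\mu_1\circ\TTT\mu_1\circ\TTT\TTT j\;\simeq\;\mu_1\circ\TTT\sigma .
\]
With naturality of $g$, this gives
$G\sigma\circ h_X\simeq G\mu_1\circ G\TTT\sigma\circ g_{\TTT X}
\simeq h_1\circ F\sigma$. So the left square commutes in
\[
\begin{tikzcd}[column sep=large]
F\TTT1\ar[d,"h_1"'] &
F\TTT X\ar[l,"F\sigma"']\ar[r,"r_F"]\ar[d,"h_X"] &
\SSS X\times F\TTT1\ar[d,"\id\times h_1"]\ar[r,"\mathrm{pr}"] &
F\TTT1\ar[d,"h_1"]\\
G\TTT1 & G\TTT X\ar[l,"G\sigma"]\ar[r,"r_G"'] &
\SSS X\times G\TTT1\ar[r,"\mathrm{pr}"'] & G\TTT1 .
\end{tikzcd}
\]
The transformation $h$ is cartesian, because $g$ and $\mu$ are. The middle square
commutes, by \eqref{eq:in} for $h$ in the first component and by naturality at
$!\colon X\to1$ in the second. The middle and right squares together form that
naturality square, which is a pullback. The right square is a pullback, and hence
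so is the middle one. So by Beck--Chevalley,
\[
(r_F)_!\,(F\sigma)^*\,h_1^*
\;\simeq\;(r_F)_!\,h_X^*\,(G\sigma)^*
\;\simeq\;(\id\times h_1)^*\,(r_G)_!\,(G\sigma)^* .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:four}
Let $\TTT=\PPP^\circ$, and let $j\colon X\to\TTT1$ be any map over $B$. The four
structure maps of the incidence bialgebra $[\SSS]$ of $Y=\BarS{\PPP^*}$ are
equivariant with respect to $\gamma_\SSS$.
\end{prop}

\begin{proof}
We use \eqref{eq:tensor}. The multiplication and unit are equivariant by
Lemma~\ref{lem:push}, applied to concatenation $\SSS\times\SSS\Rightarrow\SSS$ and
to the empty monomial $1\Rightarrow\SSS$. By Lemma~\ref{lem:graft}, the
comultiplication and counit are of the form
\[
[\SSS]\xrightarrow{\;(\SSS\mu_1\circ\,g_{\TTT1})^*\;}[L]
\xrightarrow{\;(f_{\TTT1})_!\;}[\SSS^{\times n}] .
\]
The first functor is equivariant by Lemma~\ref{lem:pull}, and the second by
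Lemma~\ref{lem:push}.
\end{proof}

\begin{para}{Remark.}
For $n=2$ and $j=\id$, the two sides of the axiom are given by a span with apex
$\SSS(\TTT\TTT1\tri\TTT\TTT1)$. This is necessarily equivalent to Kock's groupoid
of blobbed trees with a compatible cut. Presenting it as $L\TTT\TTT1$ is what
removes the work. In particular, the pullback which forms the main step of
\cite[\S3.2]{Kock} becomes the naturality square of $f$ at $\mu_1$.
\end{para}

\section{Locally finite version}

\subsection{The reduced Baez--Dolan construction}

\begin{para}{Set-up.}
Let $\RRR=\PPP^\odot$ be the suboperad of $\TTT=\PPP^\circ$ formed by the
nontrivial trees, and put $Z=\BarS{\RRR}$. Restricting $\SSS\mu$ gives a cartesian
right action $\rho\colon\SSS\TTT\RRR\Rightarrow\SSS\TTT$. Let $M$ be its bar
construction: $M_k=\SSS\TTT\RRR^k1$, with top faces given by $\rho$ and the other
maps as in \ref{bar}. This is the simplicial groupoid $M$ of \cite[\S4.3]{Kock}.

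Proposition~\ref{prop:four} already covers the four axioms in this situation. What
remains is to see that we have a comodule, and that the sums are finite. These
checks are routine, and adapt those of \cite[\S3]{KW} and
\cite[\S\S4.1--4.2]{Kock}.
\end{para}

\begin{para}{Comodule configurations and finiteness.}\label{conf}
A simplicial map is \emph{culf} if it forms pullback squares with all degeneracies
and inner faces. A \emph{comodule configuration} is a culf map $u\colon M\to Z$
from a Segal groupoid to a decomposition space. For such a map, the span
\[
M_0\xleftarrow{\;d_1\;}M_1\xrightarrow{(u,d_0)}Z_1\times M_0
\]
makes $\Grpd_{/M_0}$ a left comodule over $\Grpd_{/Z_1}$
\cite[Prop.~2.1.1]{Carlier1}; the result goes back to Walde and Young.

A map is \emph{finite} if each fibre has finitely many components and finite
automorphism groups. The comodule bialgebra is \emph{locally finite} if the left
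legs of the spans \eqref{eq:spans} for $Y$ and $Z$, and of the span above, are
finite. This is the condition under which homotopy cardinality gives a comodule
bialgebra in $\mathbb{Q}$-vector spaces.
\end{para}

\begin{lemma}\label{lem:conf}
The components of $\inp_{\SSS\TTT}\colon\SSS\TTT\Rightarrow\SSS$ at the objects
$\RRR^k1$ form a comodule configuration $u\colon M\to Z$.
\end{lemma}

\begin{proof}
Since $\SSS$ is terminal for cartesian transformations, $\inp_{\SSS\TTT}$ is a map
of right $\RRR$-modules. It therefore induces a simplicial map of bar
constructions. Its squares with degeneracies and inner faces are naturality squares
of $\inp_{\SSS\TTT}$, so it is culf. The Segal condition asks that for each
$k\ge0$, the square from $M_{k+2}$ to $M_k$ formed by top and bottom faces be a
pullback. This is the naturality square of $\rho$ at
$\RRR^k(!)\colon\RRR^{k+1}1\to\RRR^k1$.
\end{proof}

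\begin{lemma}\label{lem:fin}
The five maps named in \ref{conf} are finite.
\end{lemma}

\begin{proof}
They are obtained by applying $\SSS$ to
\[
I\to\TTT1,\qquad B\to\RRR1,\qquad \TTT1\tri\TTT1\to\TTT1,\qquad
\RRR\RRR1\to\RRR1,\qquad\TTT\RRR1\to\TTT1 .
\]
A fibre of $\SSS p$ is a finite product of fibres of $p$, so it suffices to treat
these maps. The first two are the full inclusions of the trivial trees and of the
one-node trees, so their fibres are empty or contractible.

The other three glue a $\PPP$-tree $t$ from pieces. Each piece embeds in $t$, and
its decoration and the gluing data are recovered from $t$ by restriction. So the
fibre over $t$ is a set of decompositions of the underlying tree into subtrees. For
the third map, a decomposition is determined by the set of nodes in the lower
piece. For the last two, all pieces are nontrivial, so it is determined by the
resulting partition of the nodes. Since $t$ has finitely many nodes, these sets are
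finite.
\end{proof}

\subsection{Main theorem, locally finite version}

\begin{theorem}[Kock]\label{thm:finite}
Let $\PPP$ be an operad. With the coaction defined by $u\colon M\to Z$, the
incidence bialgebra of $\BarS{\PPP^*}$ is a locally finite left comodule bialgebra
over that of $\BarS{\PPP^\odot}$.
\end{theorem}

\begin{proof}
In \ref{setup}, take $X=\RRR1$ and let $j$ be the inclusion. Then $\SSS X=Z_1$, and
the span defining $\gamma_\SSS$ is the span of \ref{conf}. It is a comodule
structure by Lemma~\ref{lem:conf}. The four axioms hold by
Proposition~\ref{prop:four}, and local finiteness is Lemma~\ref{lem:fin}.
\end{proof}

\section{Example}

\subsection{Fa\`a di Bruno}

\begin{para}{The identity monad.}
Let $\PPP$ be the identity monad on $\Grpd$, as in \cite[\S5.2]{Kock}. Then $\tri$
is the cartesian product, $\TTT X=\sum_k X^k$, and $\TTT1=\mathbb{N}$. There is a
single two-level tree, and $\lambda$ is the inclusion of the words of length two.
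This is the series $w(x,y)=xy$ of \ref{idea}. Write $a_n$ for the linear tree with
$n$ nodes. After taking cardinality in Theorem~\ref{thm:finite}, the
comultiplication and coaction are
\[
\Delta(a_n)=\sum_{k+l=n}a_k\otimes a_l,\qquad
\gamma(a_n)=\sum_{k\ge0}\ \sum_{n_1+\dots+n_k=n}a_{n_1}\cdots a_{n_k}\otimes a_k ,
\]
with all $n_i\ge1$. Both sides of the axiom for $\Delta$ send $a_n$ to
\[
\sum_{k,l\ge0}\ \sum_{n_1+\dots+n_{k+l}=n}
a_{n_1}\cdots a_{n_{k+l}}\otimes a_k\otimes a_l .
\]
The instance of associativity used in Lemma~\ref{lem:pull} is here the equation
\[
(n_1+\dots+n_k)+(n_{k+1}+\dots+n_{k+l})=n_1+\dots+n_{k+l}.
\]
\end{para}

\end{document}
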